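\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Span}{span}
\def\Kb{\mathrm{K^b}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\ga{\gamma}
\def\si{\sigma}
\def\Si{\Sigma}
\def\th{\theta}
\def\ka{\kappa}
\def\ep{\varepsilon}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Exchange triangles and the second brick-Brauer--Thrall conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
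\begin{abstract}
We study Demonet's conjecture on lattice points outside the $g$-vector fan, and the second brick-Brauer--Thrall conjecture which follows from it. We do not settle them in general. We prove both for every finite dimensional algebra in which all but finitely many mutations of two-term silting complexes have at most two middle terms, and for every algebra in which all but finitely many have at least two. Nothing is assumed on the representation type or on the number of simple modules.

This comes from a local statement. In a counterexample to either conjecture, every direction in which $g$-vectors accumulate is approached by mutations of both kinds, and this remains true when the middle terms are counted with any weight of sublinear growth.

Finally, we show that the conjectures hold whenever the sum of the $c$-vectors of a two-term silting complex is bounded independently of the complex.
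\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The notion of $\tau$-tilting finiteness \cite{AIR,DIJ} is the counterpart in tilting theory of finite representation type. A finite dimensional algebra $A$ is $\tau$-tilting finite if it has only finitely many basic two-term silting complexes, and this happens precisely when it has only finitely many bricks \cite{DIJ}. The classes of two-term presilting complexes span a fan in the real Grothendieck group, the {\it $g$-vector fan}, which is complete if and only if $A$ is $\tau$-tilting finite \cite{DIJ,As}.

It is natural to ask whether the failure of completeness can always be seen on a lattice point. We call $A$ {\it $E$-finite} if every lattice point lies in the fan. The first statement below was raised as a question by Demonet \cite{De}, and the second is due to Mousavand \cite{Mo} and Schroll--Treffinger--Valdivieso \cite{STV}.
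\begin{Conj}\label{conj}
Let $A$ be a $\tau$-tilting infinite algebra over an algebraically closed field.
\begin{enumerate}
\item\label{dem} {\rm (Demonet's conjecture)} $A$ is not $E$-finite.
\item\label{bbt} {\rm (Second brick-Brauer--Thrall conjecture)} $A$ has infinitely many pairwise non-isomorphic bricks of the same dimension.
\end{enumerate}
\end{Conj}
Bricks of bounded dimension force $\tau$-tilting finiteness \cite{ST}, which is the brick version of the first Brauer--Thrall theorem. The second conjecture is known for special biserial and biserial algebras \cite{STV,MP1}, and we refer to \cite{Pf} for the relationship among its variants. Recently Mousavand and Paquette \cite{MP2} proved (\ref{bbt}) for all algebras which are not $E$-finite, so that (\ref{dem}) implies (\ref{bbt}). What remains is to exclude an infinite $g$-vector fan which contains every lattice point.

The present paper falls short of excluding such a fan. We exclude it under a one-sided condition on exchange triangles, and thereby obtain a constraint which any counterexample has to satisfy.

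\subsection{Middle terms of mutations}
A mutation of two-term silting complexes replaces an indecomposable summand $T$ by another one $T^\ast$, and the two are related by an exchange triangle
\[ T\longrightarrow U\longrightarrow T^\ast\longrightarrow T[1]. \]
By the {\it middle terms} of the mutation we mean the indecomposable summands of $U$, counted with multiplicity. Our main result is the following.
\begin{Thm}[=\,\ref{main}]\label{intro-main}
Let $A$ be a finite dimensional algebra over an algebraically closed field which satisfies one of the following conditions.
\begin{itemize}
\item All but finitely many mutations have at most two middle terms.
\item All but finitely many mutations have at least two middle terms.
\end{itemize}
Then both statements of \ref{conj} hold for $A$.
\end{Thm}
Algebras all of whose mutations have at most two middle terms were introduced by Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM} under the name of pairwise $g$-convex algebras. For $\tau$-tilting finite algebras they showed that this condition means the convexity of the $g$-polytope. We borrow from them the idea of reading the number of middle terms as the convexity of a piecewise linear function across a wall, as one does for support functions in toric geometry. The new point is to use this before the fan is known to be finite, and in both directions.

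\subsection{Weights and accumulation of $g$-vectors}
We deduce \ref{intro-main} from a statement which is local, and which allows other ways of counting. A {\it weight} $t$ assigns a positive integer to each indecomposable two-term presilting complex, and is extended additively to direct sums. It is {\it sublinear} if $t(T)/\|[T]\|$ tends to $0$, as is the case for a bounded weight. Mutations correspond to walls $w$ of the fan, and we put
\[ \ka_t(w)=t(T)+t(T^\ast)-t(U). \]
\begin{Thm}[=\,\ref{local}]\label{intro-local}
Let $A$ be $E$-finite and let $t$ be a sublinear weight. Let $\Omega$ be an open cone containing a direction in which the rays of the $g$-vector fan accumulate. Then $\Omega$ meets infinitely many walls with $\ka_t>0$, and infinitely many walls with $\ka_t<0$.
\end{Thm}
In particular, it is enough to check the hypothesis of \ref{intro-main} near one direction of accumulation.

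Let us explain the proof. A weight defines a function $s$ on the fan which is linear with integer coefficients on each chamber. If $\ka_t$ has a constant sign, one expects $s$ to be convex or concave, so that its slopes are bounded and hence finite in number. Then the zeros of $s$ form a union of rational cones, although a direction of accumulation need not be rational. This is impossible, since $s$ vanishes in such a direction and is positive at every non-zero lattice point. The difficulty is that the fan is not known to be locally finite, so the signs on the walls do not immediately give convexity. We overcome it by constructing, from any chamber to any lattice point, a finite sequence of mutations each of which moves towards that point (\ref{gallery}).

The second half of this argument gives the following criterion. Here the $c$-vectors of a basic two-term silting complex form the basis dual to the classes of its indecomposable summands.
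\begin{Cor}[=\,\ref{cvec}]
Suppose that the sum of the $c$-vectors of a basic two-term silting complex is bounded independently of the complex. Then both statements of \ref{conj} hold for $A$.
\end{Cor}
Up to sign the $c$-vectors are dimension vectors of bricks. Thus, for $E$-finite algebras, the bound on all bricks in \cite{ST} can be replaced by a bound on one signed sum of bricks for each chamber.

\subsection{Examples}
In Section \ref{Examples} we illustrate the hypotheses with Kronecker algebras. We also give an algebra which satisfies neither condition of \ref{intro-main}.

\section{Preliminaries}
\subsection{Conventions}
Throughout, $k$ is an algebraically closed field and $A$ is a finite dimensional $k$-algebra with $n\geq1$ simple modules. We identify $K_0(\proj A)$ with $\Z^n$ using the indecomposable projective modules, and write $\|\th\|$ for the sum of the absolute values of the coordinates of $\th\in\R^n$. A vector is {\it rational} if it lies in $\Q^n$. We write $[x,y]$ for the segment joining $x$ and $y$. An {\it open cone} is an open subset of $\R^n\setminus\{0\}$ which is stable under positive scalars.

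All complexes are two-term complexes $X=(X^{-1}\to X^0)$ of finitely generated projective modules, regarded as objects of $\Kb(\proj A)$. The class of $X$ is $[X]=[X^0]-[X^{-1}]$. We put
\[ e(X,Y)=\dim_k\Hom(X,Y[1]),\qquad m(X,Y)=e(X,Y)+e(Y,X). \]
The complex $X$ is {\it presilting} if $e(X,X)=0$, and {\it silting} if moreover it generates $\Kb(\proj A)$ as a thick subcategory.

\subsection{The $g$-vector fan}
For a presilting complex $X$, let $C(X)\subset\R^n$ be the closed convex cone spanned by the classes of its indecomposable summands. We collect the facts which we need.
\begin{Prop}[\cite{AIR,DF,DIJ}]\label{facts}
\begin{enumerate}
\item\label{sign} A presilting complex is determined up to isomorphism by its class. It is isomorphic to a complex whose two terms have no non-zero summand in common.
\item\label{basis} Every presilting complex is a summand of a silting complex. The classes of the indecomposable summands of a basic silting complex form a basis of $\Z^n$.
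\item\label{fan} For basic presilting complexes $X$ and $Y$ we have $C(X)\cap C(Y)=C(Z)$, where $Z$ is their maximal common summand.
\item\label{mut} Let $V$ be a basic presilting complex with $n-1$ indecomposable summands. There are exactly two indecomposable complexes $T$ and $T^\ast$ which complete $V$ to a silting complex. Up to interchanging them, there is a triangle $T\to U\to T^\ast\to T[1]$ whose first map is a minimal left $(\add V)$-approximation.
\end{enumerate}
\end{Prop}
The cones $C(X)$ therefore form a simplicial fan $\Si$, possibly infinite. Its cones of dimension $n$, $n-1$ and $1$ are called {\it chambers}, {\it walls} and {\it rays}. A {\it mutation} is a wall together with the two chambers containing it. In the notation of (\ref{mut}), we have
\begin{equation}\label{exchange}
[T]+[T^\ast]=[U]\in\Span C(V).
\end{equation}
A point $q$ of a cone of $\Si$ lies in the relative interior of a unique cone of $\Si$, which we call the {\it carrier} of $q$. By (\ref{fan}), every cone containing $q$ contains its carrier. By (\ref{sign}), the norm $\|-\|$ is additive on each cone.

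\begin{Def}
The algebra $A$ is {\it $E$-finite} if every element of $\Z^n$ is the class of a presilting complex, or equivalently, every rational vector lies in a cone of $\Si$.
\end{Def}
By Plamondon's parametrization \cite{Pl} of generically $\tau$-regular components, this is the notion used in \cite{MP2}. The following result is needed only to pass from \ref{conj}(\ref{dem}) to \ref{conj}(\ref{bbt}).
\begin{Thm}[\cite{MP2}]\label{MP}
If $A$ is not $E$-finite, then it has infinitely many pairwise non-isomorphic bricks of the same dimension.
\end{Thm}

We end this section with the standard fact that presilting complexes are generic, see \cite{DF}.
\begin{Lem}\label{generic}
Let $Z$ be a presilting complex and let $W$ be a complex with $[W]=[Z]$. Then $m(X,Z)\leq m(X,W)$ for every complex $X$.
\end{Lem}
\begin{proof}
By \ref{facts}(\ref{sign}) we may assume that $Z^{-1}$ and $Z^0$ have no common summand. Then $W^i\simeq Z^i\oplus P$ for $i=-1,0$ and some projective module $P$. Adding the identity of $P$ to $Z$, we regard $Z$ as a point $z$ of $H=\Hom_A(W^{-1},W^0)$. The equality $e(Z,Z)=0$ says that
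\[ \End_A(W^{-1})\times\End_A(W^0)\longrightarrow H,\qquad (a,b)\longmapsto bz-za \]
is surjective. This is the differential of the orbit map for the automorphism groups, so the orbit of $z$ is dense in $H$. Each of $e(X,-)$ and $e(-,X)$ is the dimension of the cokernel of a matrix depending polynomially on the point of $H$. Hence $m(X,-)$ attains its minimum on a dense open subset of $H$, which meets the orbit of $z$.
\end{proof}

\section{Galleries in $E$-finite fans}
In this section we assume that $A$ is $E$-finite.
\begin{Def}
Let $\th\in\R^n$. A {\it $\th$-gallery} is a finite sequence of chambers $\si_0,\ldots,\si_r$ with the following property for each $j<r$: when $\th$ is written in the basis given by $\si_j$, some basis vector has a negative coefficient, and $\si_{j+1}$ is the mutation of $\si_j$ at this vector. We say that the gallery {\it crosses} the walls $\si_j\cap\si_{j+1}$.
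\end{Def}
Our aim is the following result.
\begin{Thm}\label{gallery}
Let $\si$ be a chamber, and let $p\in\si$ and $\th$ be rational vectors. Then there is a $\th$-gallery from $\si$ to a chamber containing $\th$, which crosses each wall at most once and crosses only walls meeting $[p,\th]$.
\end{Thm}

\subsection{Rational segments}
We begin with an elementary subdivision argument, for which we claim no novelty. Let $F_0$ be the sequence $((1,0),(0,1))$, and let $F_{r+1}$ be obtained from $F_r$ by inserting between any two neighbours their sum. The neighbour of $(1,0)$ in $F_r$ is $(r,1)$.
\begin{Lem}\label{farey}
Let $X$ and $Y$ be presilting complexes with $m(X,Y)\leq r$. If $(a,b)$ and $(a',b')$ are neighbours in $F_r$, then $a[X]+b[Y]$ and $a'[X]+b'[Y]$ lie in a common cone of $\Si$.
\end{Lem}
\begin{proof}
If $m(X,Y)=0$, then $X\oplus Y$ is presilting and the assertion is clear. Suppose that $m(X,Y)>0$, say $e(X,Y)>0$. Let $Z$ be the presilting complex of class $[X]+[Y]$. By induction on $r$, it is enough to show that $m(X,Z)$ and $m(Y,Z)$ are smaller than $m(X,Y)$.

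Choose a non-zero morphism $\xi\colon X\to Y[1]$ and complete it to a triangle $Y\to W\to X\xrightarrow{\xi}Y[1]$, in which $W$ is a two-term complex. We have exact sequences
\[ \begin{gathered}
\Hom(X,X)\longrightarrow\Hom(X,Y[1])\longrightarrow\Hom(X,W[1])\longrightarrow0,\\
0\longrightarrow\Hom(W,X[1])\longrightarrow\Hom(Y,X[1]),
\end{gathered} \]
since $X$ is presilting. The first map sends the identity to $\xi$. Hence $e(X,W)<e(X,Y)$ and $e(W,X)\leq e(Y,X)$, so that $m(X,W)<m(X,Y)$. Applying $\Hom(-,Y)$ and $\Hom(Y,-)$ instead, we get $e(W,Y)<e(X,Y)$ and $e(Y,W)\leq e(Y,X)$, so that $m(Y,W)<m(X,Y)$. We conclude by \ref{generic}.
\end{proof}

A {\it subdivision} of a segment $[x,y]$ is a sequence $x=q_0,q_1,\ldots,q_r=y$ of distinct rational points, in their order on the segment, such that each $[q_j,q_{j+1}]$ lies in a cone of $\Si$. It follows from \ref{farey} that every segment with rational endpoints has a subdivision. We need the following relative version.
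\begin{Lem}\label{translate}
Let $\ga=C(V)$ for a basic presilting complex $V$, and put $u=[V]$. Let $x$ and $y$ be rational vectors. For all sufficiently large integers $N$, the segment $[x+Nu,y+Nu]$ has a subdivision such that the carrier of each of its points contains $\ga$.
\end{Lem}
\begin{proof}
We first claim that for each rational vector $z$, the carrier of $z+Nu$ contains $\ga$ for all $N\gg0$. Choose an integer $d>0$ with $dz\in\Z^n$. By \ref{farey} there is $r\geq0$ such that $u$ and $ru+dz$ lie in a common cone $\delta$. Since $\ga$ is the carrier of $u$, we have $\ga\subset\delta$. For $N>r/d$, the vector
\[ z+Nu=\tfrac1d(ru+dz)+\left(N-\tfrac rd\right)u \]
lies in $\delta$ and has positive coefficients at all the generators of $\ga$. This proves the claim.

Now choose $N_0$ such that the carriers of $x+N_0u$ and $y+N_0u$ contain $\ga$, and an integer $d>0$ with $dx,dy\in\Z^n$. Let $X$ and $Y$ be the presilting complexes of classes $d(x+N_0u)$ and $d(y+N_0u)$. Then $m(X,V)=m(Y,V)=0$. For $N\geq N_0$, the complexes
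\[ X_N=X\oplus V^{\oplus d(N-N_0)},\qquad Y_N=Y\oplus V^{\oplus d(N-N_0)} \]
are presilting of classes $d(x+Nu)$ and $d(y+Nu)$, and $m(X_N,Y_N)=m(X,Y)=:r$ does not depend on $N$. By \ref{farey}, the points
\[ \frac{ax+by}{a+b}+Nu,\qquad (a,b)\in F_r, \]
give a subdivision of $[x+Nu,y+Nu]$, after deleting repetitions if $x=y$. As $F_r$ is finite and independent of $N$, the claim applies to all these points at once.
\end{proof}

\subsection{Construction of galleries}
A segment may pass through cones of high codimension, and around such a cone there might be infinitely many chambers. We get around them by induction on the codimension. For a cone $\ga$ of $\Si$, consider the following statement.
\begin{itemize}
\item[$(\mathrm G_\ga)$] For every chamber $\si\supset\ga$ and every rational vector $\th$, there is a $\th$-gallery consisting of chambers containing $\ga$, which starts at $\si$ and ends at a chamber $\rho$ with $\th\in\rho+\Span\ga$.
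\end{itemize}

\begin{Lem}\label{follow}
Let $q_0,\ldots,q_r=\th$ be a subdivision of a segment, and let $\ga_j$ be the carrier of $q_j$. Suppose that $(\mathrm G_{\ga_j})$ holds for all $j<r$. Then for every chamber $\si$ containing $q_0$, there is a $\th$-gallery from $\si$ to a chamber containing $\th$, such that each wall which it crosses contains some $\ga_j$ with $j<r$.
\end{Lem}
\begin{proof}
Suppose that we have reached a chamber containing $q_j$, where $j<r$. This chamber contains $\ga_j$, so $(\mathrm G_{\ga_j})$ continues the gallery, across walls containing $\ga_j$, to a chamber $\rho\supset\ga_j$ with $\th\in\rho+\Span\ga_j$. It suffices to show that $q_{j+1}\in\rho$.

In the basis given by $\rho$, the vector $q_j$ has positive coefficients at the generators of $\ga_j$, and $\th$ has non-negative coefficients at the other generators. Hence $(1-\ep)q_j+\ep\th\in\rho$ for small $\ep>0$, and this is an inner point of $[q_j,q_{j+1}]$. Let $\delta$ be a cone of $\Si$ containing $[q_j,q_{j+1}]$. Then $\rho\cap\delta$ is a face of $\delta$ which contains an inner point of this segment, so it contains the whole segment.
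\end{proof}

\begin{Prop}\label{G}
The statement $(\mathrm G_\ga)$ holds for every cone $\ga$ of $\Si$.
\end{Prop}
\begin{proof}
We use induction on the codimension of $\ga$. If $\th\in\Span\ga$, then we may take $\rho=\si$, which settles the case of codimension $0$. Let $\ga$ be a wall. If the coefficient of $\th$ at the remaining generator of $\si$ is non-negative, we take $\rho=\si$. Otherwise we mutate once, and \eqref{exchange} shows that the coefficient at the new generator is positive.

Suppose now that $\ga$ has codimension at least $2$ and that $\th\notin\Span\ga$. Then $\Span\ga+\R\th$ is a proper subspace, so there is a rational point $p\in\si$ outside of it. The segment $[p,\th]$ does not meet $\Span\ga$. Let $u$ and $N>0$ be as in \ref{translate} for $x=p$ and $y=\th$. We obtain a subdivision of $[p+Nu,\th+Nu]$ whose carriers contain $\ga$, and they contain it strictly because the segment does not meet $\Span\ga$. Since $p+Nu\in\si$, the induction hypothesis and \ref{follow} give a $(\th+Nu)$-gallery from $\si$ to a chamber $\rho$ containing $\th+Nu$. All the walls which it crosses contain $\ga$. Therefore all its chambers contain $\ga$, and at each step $\th$ and $\th+Nu$ have the same coefficient at the mutated generator. Thus it is a $\th$-gallery, and $\th\in\rho+\Span\ga$.
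\end{proof}

We can now finish the proof of the main result of this section.
\begin{proof}[Proof of \ref{gallery}]
Applying \ref{follow} and \ref{G} to a subdivision of $[p,\th]$, we get a $\th$-gallery from $\si$ to a chamber containing $\th$ which crosses only walls meeting $[p,\th]$. If a chamber occurs twice, we delete the part of the gallery between the two occurrences. In this way the chambers become distinct. Since a wall lies in exactly two chambers, it is then crossed at most once.
\end{proof}

\section{Weights and finiteness of the fan}
\subsection{Weights}
We first fix the terminology, and state the main result of this section.
\begin{Def}
\begin{enumerate}
\item A {\it weight} is a function $t$ from the isomorphism classes of indecomposable presilting complexes to the positive integers. We extend it additively to all presilting complexes.
\item A weight $t$ is {\it sublinear} if for each $\ep>0$, only finitely many indecomposable presilting complexes $T$ satisfy $t(T)\geq\ep\|[T]\|$.
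\item For a wall $w$ with exchange triangle $T\to U\to T^\ast\to T[1]$, we put $\ka_t(w)=t(T)+t(T^\ast)-t(U)$.
\item A non-zero vector $\omega\in\R^n$ is a {\it direction of accumulation} if every open cone containing $\omega$ meets infinitely many rays of $\Si$.
\end{enumerate}
\end{Def}
A bounded weight is sublinear by \ref{facts}(\ref{sign}). If $A$ is $\tau$-tilting infinite, then $\Si$ has infinitely many rays, so there is a direction of accumulation by the compactness of the sphere.

\begin{Thm}\label{local}
Let $A$ be $E$-finite, let $t$ be a sublinear weight, and let $\Omega$ be an open cone containing a direction of accumulation. Then $\Omega$ meets infinitely many walls $w$ with $\ka_t(w)>0$, and infinitely many walls $w$ with $\ka_t(w)<0$.
\end{Thm}

In the rest of this subsection $A$ is $E$-finite and $t$ is a weight. For a chamber $\si$, let $\ell_\si$ be the linear form on $\R^n$ with $\ell_\si([T])=t(T)$ for all generators $[T]$ of $\si$. It has integer coefficients by \ref{facts}(\ref{basis}). By \ref{facts}(\ref{fan}), these forms glue to a function
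\[ s\colon\Q^n\longrightarrow\Q,\qquad s(\th)=\ell_\si(\th)\ \text{ if }\th\in\si, \]
which is positive away from $0$. If $t$ is sublinear, then there is a constant $C$ with $t(T)\leq C\|[T]\|$ for all $T$. Since the norm is additive on cones, this gives
\begin{equation}\label{upper}
0\leq s(\th)\leq C\|\th\|\qquad\text{for all }\th\in\Q^n.
\end{equation}

For a wall $w$, let $c_w$ be a primitive integral linear form vanishing on $w$. It is unique up to sign.
\begin{Lem}\label{sum}
Let $\si=\si_0,\ldots,\si_r$ be a $\th$-gallery with $\th\in\si_r$ rational, and let $w_j=\si_j\cap\si_{j+1}$. Then
\[ s(\th)-\ell_\si(\th)=\sum_{j=0}^{r-1}\ka_t(w_j)\,|c_{w_j}(\th)|. \]
\end{Lem}
\begin{proof}
Let $[T]$ be the generator of $\si_j$ which is replaced by $[T^\ast]$, and choose the sign of $c_{w_j}$ so that $c_{w_j}([T])=1$. The forms $\ell_{\si_j}$ and $\ell_{\si_{j+1}}$ agree on $w_j$, and \eqref{exchange} gives $\ell_{\si_{j+1}}([T])=t(U)-t(T^\ast)$. Hence $\ell_{\si_{j+1}}-\ell_{\si_j}=-\ka_t(w_j)c_{w_j}$. Since $c_{w_j}(\th)<0$ by the definition of a $\th$-gallery, the assertion follows by summing over $j$.
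\end{proof}

The next observation is the place where the integrality of slopes is used.
\begin{Prop}\label{slopes}
Let $D'\subset\R^n$ be a rational polyhedral cone with non-empty interior. Suppose that the forms $\ell_\si$ are bounded as $\si$ runs over the chambers meeting $D'\setminus\{0\}$. Then there is $c>0$ such that $s(\th)\geq c\|\th\|$ for all rational $\th\in D'$. In particular, if $t$ is sublinear, then $D'$ contains only finitely many rays of $\Si$.
\end{Prop}
\begin{proof}
Being integral and bounded, these forms constitute a finite set $L$. The coordinate hyperplanes and the hyperplanes $\ker(\ell-\ell')$, for distinct $\ell,\ell'\in L$, cut the interior of $D'$ into finitely many open convex cones. Their closures are rational polyhedral and cover $D'$. Let $R$ be one of these open cones.

Two forms in $L$ which agree at a point of $R$ are equal. Hence all the chambers containing a given rational point of $R$ have the same form. By subdividing the segment between two rational points of $R$, we see that this form does not depend on the point. Call it $\ell_R$.

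Let $z\neq0$ be a rational point of the closure $\overline R$, and subdivide a segment from another rational point of $R$ to $z$. The last piece lies in a chamber which contains both $z$ and a rational point of $R$. Therefore $s(z)=\ell_R(z)$. Now $\overline R$ is generated by finitely many non-zero rational vectors, and $\ell_R$ is positive on each of them because $s$ is. Thus there is $c_R>0$ with $\ell_R\geq c_R\|-\|$ on $\overline R$, and we may take for $c$ the least of the $c_R$.

Finally, if $T$ is an indecomposable presilting complex with $[T]\in D'$, then $t(T)=s([T])\geq c\|[T]\|$. This gives the last assertion.
\end{proof}

We are now in a position to prove \ref{local}.
\begin{proof}[Proof of \ref{local}]
Suppose that the conclusion fails. Then there are a sign $\eta\in\{1,-1\}$ and a finite set $\mathcal W$ of walls such that $\eta\ka_t(w)\geq0$ for every wall $w\notin\mathcal W$ meeting $\Omega$.

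Let $\omega\in\Omega$ be a direction of accumulation. Choose linearly independent vectors $\th_1,\ldots,\th_n\in\Z^n$ spanning a cone $D$ such that $\omega$ is in the interior of $D$ and $D\setminus\{0\}\subset\Omega$. We write $x=\sum_ix_i\th_i$ and $|x|=\sum_ix_i$. Choose a rational number $\ep>0$ with $\omega_i>2\ep|\omega|$ for all $i$, and put
\[ D'=\{x\in D\mid x_i\geq2\ep|x|\text{ for all }i\}. \]
Then $\omega$ is in the interior of $D'$, so $D'$ contains infinitely many rays. By \ref{slopes}, we obtain a contradiction once we bound the forms $\ell_\si$ for the chambers $\si$ meeting $D'\setminus\{0\}$.

Let $\si$ be such a chamber. Since rational points are dense in $\si$, there is a rational point $p\in\si$ with $|p|=1$ and $p_i\geq\ep$ for all $i$. Each segment $[p,\th_i]$ lies in $D\setminus\{0\}\subset\Omega$. By \ref{gallery} there is a $\th_i$-gallery from $\si$ to a chamber containing $\th_i$, which crosses only walls meeting $\Omega$, and each of them at most once. Then \ref{sum} gives
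\[ \eta\bigl(s(\th_i)-\ell_\si(\th_i)\bigr)\geq-\sum_{w\in\mathcal W}|\ka_t(w)|\,|c_w(\th_i)|. \]
Consequently there is a constant $K\geq0$, independent of $\si$, such that $\eta\ell_\si(\th_i)\leq K$ for all $i$. On the other hand, \eqref{upper} gives
\[ \Bigl|\sum_ip_i\,\eta\ell_\si(\th_i)\Bigr|=s(p)\leq C':=C\max_i\|\th_i\|. \]
Since $\sum_ip_i=1$, it follows that $p_i\,\eta\ell_\si(\th_i)\geq-C'-K$ for each $i$. Therefore
\[ -\frac{C'+K}{\ep}\leq\eta\ell_\si(\th_i)\leq K\qquad(1\leq i\leq n). \]
As $\th_1,\ldots,\th_n$ form a basis of $\R^n$, the forms $\ell_\si$ are bounded.
\end{proof}

\subsection{Consequences}
We now return to an arbitrary algebra $A$, and take the constant weight $t=1$. Then $\ka_t(w)$ is $2$ minus the number of middle terms of the mutation at $w$.
\begin{Thm}\label{main}
Let $A$ be $\tau$-tilting infinite. Suppose that all but finitely many mutations have at most two middle terms, or that all but finitely many mutations have at least two. Then $A$ is not $E$-finite, and it has infinitely many pairwise non-isomorphic bricks of the same dimension.
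\end{Thm}
\begin{proof}
There is a direction of accumulation. If $A$ were $E$-finite, then \ref{local} for $t=1$ and $\Omega=\R^n\setminus\{0\}$ would give infinitely many mutations with at most one middle term, and infinitely many with at least three. This contradicts either assumption. The second assertion follows from \ref{MP}.
\end{proof}
The same proof applies to any sublinear weight $t$ for which one of the inequalities $\ka_t\geq0$ and $\ka_t\leq0$ holds on all but finitely many walls meeting an open cone around some direction of accumulation.

\begin{Rem}
The number of middle terms can often be read from a quiver. In the notation of \ref{facts}(\ref{mut}), suppose that the quiver of $\End(V\oplus T)$ has no loop at $T$. Then every radical morphism from $T$ to an object of $\add(V\oplus T)$ factors through $T\to U$. Hence the number of middle terms is the number of arrows given by the irreducible morphisms in $\add(V\oplus T)$ which start at $T$.
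\end{Rem}

\begin{Cor}\label{cvec}
Let $A$ be $\tau$-tilting infinite. Suppose that the sum of the $c$-vectors of a basic silting complex is bounded independently of the complex. Then $A$ is not $E$-finite, and it has infinitely many pairwise non-isomorphic bricks of the same dimension.
\end{Cor}
\begin{proof}
Suppose that $A$ is $E$-finite. For $t=1$, the form $\ell_\si$ is the sum of the basis dual to the generators of $\si$, that is, the sum of the $c$-vectors. Applying \ref{slopes} to each orthant, we see that $\Si$ has only finitely many rays, a contradiction. The second assertion again follows from \ref{MP}.
\end{proof}

\section{Examples}\label{Examples}
\subsection{Kronecker algebras}
We first look at the simplest infinite fans.
\begin{Ex}
Let $A$ be the path algebra of the quiver with two vertices and $m\geq2$ parallel arrows. All but finitely many mutations are given by almost split sequences of preprojective or preinjective modules, and these have $m$ middle terms. Thus $A$ satisfies both conditions of \ref{main} if $m=2$, and only the second one if $m\geq3$.

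Let $m=2$. With a suitable numbering of the vertices, the preprojective and preinjective modules have classes $(j+1,-j)$ and $(j,-j-1)$, with finitely many exceptions. For $t=1$, the form $\ell_\si$ is therefore $\pm(x_1+x_2)$ on all but finitely many chambers. The sums of $c$-vectors are bounded, although the bricks are not, and the forms vanish on the lattice point $(1,-1)$, which is outside the fan. This shows that $E$-finiteness cannot be dropped from \ref{local} and \ref{slopes}.
\end{Ex}

\subsection{Mutations of both kinds}
The conditions of \ref{main} are genuine restrictions.
\begin{Ex}
Let $A$ be the path algebra of a quiver of type $\widetilde D_4$. The almost split sequences of preprojective modules give mutations of tilting modules. They have four middle terms in the $\tau$-orbit of the central vertex, and one in the other orbits. Hence $A$ satisfies neither condition of \ref{main}, although \ref{conj} is well known for hereditary algebras.
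\end{Ex}
By \ref{local}, a counterexample to \ref{conj} would have to mix mutations in this way near each of its directions of accumulation, and for every sublinear weight. Our method does not decide whether an $E$-finite algebra can do so.

\begin{thebibliography}{AHIKM}
\bibitem[AIR]{AIR} T. Adachi, O. Iyama and I. Reiten, {\it $\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.
\bibitem[AHIKM]{AHIKM} T. Aoki, A. Higashitani, O. Iyama, R. Kase and Y. Mizuno, {\it Fans and polytopes in tilting theory I: Foundations}, Compos. Math., to appear.
\bibitem[As]{As} S. Asai, {\it The wall-chamber structures of the real Grothendieck groups}, Adv. Math. 381 (2021).
\bibitem[De]{De} L. Demonet, {\it Combinatorics of mutations in representation theory}, Habilitation thesis, 2017.
\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama and G. Jasso, {\it $\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), 852--892.
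\bibitem[DF]{DF} H. Derksen and J. Fei, {\it General presentations of algebras}, Adv. Math. 278 (2015), 210--237.
\bibitem[Mo]{Mo} K. Mousavand, {\it $\tau$-tilting finiteness of non-distributive algebras and their module varieties}, J. Algebra 608 (2022).
\bibitem[MP1]{MP1} K. Mousavand and C. Paquette, {\it Biserial algebras and generic bricks}, Math. Z. (2025).
\bibitem[MP2]{MP2} K. Mousavand and C. Paquette, {\it A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.
\bibitem[Pf]{Pf} C. Pfeifer, {\it Remarks on $\tau$-tilted versions of the second Brauer--Thrall conjecture}, Bull. Lond. Math. Soc. (2025).
\bibitem[Pl]{Pl} P.-G. Plamondon, {\it Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013), 2368--2420.
\bibitem[ST]{ST} S. Schroll and H. Treffinger, {\it A $\tau$-tilting approach to the first Brauer--Thrall conjecture}, Proc. Amer. Math. Soc. 150 (2022).
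\bibitem[STV]{STV} S. Schroll, H. Treffinger and Y. Valdivieso, {\it On band modules and $\tau$-tilting finiteness}, Math. Z. 299 (2021).
\end{thebibliography}
\end{document}
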